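\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf Forcing an expander minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(H)$ be the average degree that forces a graph $H$ as a minor. Reed and Wood proved that $f(H)=O(t\sqrt{\ln d})$ when $H$ has $t$ vertices and large average degree $d$. This bound is attained by random graphs $H$, but not by all regular graphs. We show that expansion alone very nearly suffices to attain it. If any two disjoint sets of at least $e^{-L}t$ vertices in $H$ are joined by an edge, then $f(H)=\Omega(t\sqrt{L/\ln\ln L})$. This determines $f(H)$ up to a factor $O(\sqrt{\ln\ln\ln d})$ for every $d$-regular graph with nontrivial eigenvalues at most $d^{1-\epsilon}$ in absolute value, and in particular for every Ramanujan graph. The proof uses a new family of $H$-minor-free graphs, built from linear algebra. We also show that a new family is needed. Random graphs and their blowups, the source of the previous lower bounds of this kind, miss $f(H)$ by a factor $(\ln d)^{1/6-o(1)}$ for some expanders $H$ of maximum degree at most $d$.
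\end{abstract}

\section{Introduction}

A graph $H$ is a \emph{minor} of a graph $G$ if there are disjoint non-empty connected sets $X_v\subseteq V(G)$ for $v\in V(H)$, called \emph{branch sets}, such that $G$ has an edge between $X_v$ and $X_w$ whenever $vw\in E(H)$. Let $f(H)$ be the supremum of the average degrees of the graphs with no $H$-minor. This paper concerns two questions about a sparse graph $H$. What makes $f(H)$ large? And which $H$-minor-free graphs show that it is large?

For dense $H$ both answers are known. Kostochka \cite{Kos} and Thomason \cite{Tho84} proved that $f(K_t)=O(t\sqrt{\ln t})$, and random graphs give a matching lower bound \cite{BCE,Vega,Kos}. Thomason \cite{Tho01} showed that $f(K_t)=(\alpha+o(1))t\sqrt{\ln t}$, where $\alpha=0.638\ldots$. Myers and Thomason \cite{MT} found $f(H)$ asymptotically for $t$-vertex graphs with at least $t^{1+\tau}$ edges, where $\tau>0$ is fixed, up to an error $o(t\sqrt{\ln t})$. Their lower bounds also come from random graphs of constant density. For regular $H$ in this range, the answer depends only on $t$ and the degree.

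The sparse case was opened by Reed and Wood \cite{RW}. They proved that if $H$ has $t$ vertices and sufficiently large average degree $d$, then
\begin{equation}\label{eq:RW}
f(H)\leq 3.895\,t\sqrt{\ln d}.
\end{equation}
Thomason and Wales \cite{TW} lowered the constant to $\alpha+o_d(1)$. Norin, Reed, Thomason and Wood \cite{NRTW} showed that this is tight for almost every $H$, and Wales \cite{Wales} treated random graphs $H$ with a prescribed structure. Hendrey, Norin and Wood \cite{HNW} studied the opposite extreme, where $H$ has small separators and $f(H)$ is linear in $t$.

It was originally suggested in \cite{RW} that \eqref{eq:RW} has the right order for every regular $H$. This is false, as explained in \cite{NRTW}. The lower bound in \cite{NRTW} counts the graphs $H$ that are minors of one fixed host. So it does not identify a property of $H$ that makes $f(H)$ large, and it says nothing about any particular sparse graph.

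\subsection{Expanding Graphs $H$}

We show that the most basic form of expansion is such a property. Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them. Let $b(H)$ be the least positive integer $s$ such that $H$ has no two anticomplete sets of size $s$, and let
$$L(H):=\ln\frac{|V(H)|}{b(H)}.$$
The following is our main result.

\begin{thm}\label{Main}
There is an absolute constant $L_0$ such that for every graph $H$ with $t$ vertices and $L:=L(H)\geq L_0$,
$$f(H)\geq \frac{t}{100}\sqrt{\frac{L}{\ln\ln L}}.$$
\end{thm}

No relation between $t$ and $L$ is assumed. A random graph of large constant average degree $d$ has $L=(1+o_d(1))\ln d$. So by \eqref{eq:RW}, Theorem~\ref{Main} is best possible apart from the factor $\sqrt{\ln\ln L}$. We have not been able to decide whether this factor can be removed. Theorem~\ref{Main} is proved in Section~\ref{sec:General}.

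The hypothesis can be read off from the spectrum.

\begin{cor}\label{Spectral}
Fix $\epsilon>0$ and let $d$ be sufficiently large. Let $H$ be a $d$-regular graph on $t$ vertices in which every eigenvalue but the first has absolute value at most $d^{1-\epsilon}$. Then
$$\frac{\sqrt\epsilon}{200}\;t\sqrt{\frac{\ln d}{\ln\ln\ln d}}\;\leq\; f(H)\;\leq\; 3.895\,t\sqrt{\ln d}.$$
\end{cor}

\begin{proof}
Let $\lambda\geq1$ be the largest absolute value of these eigenvalues. By the expander mixing lemma \cite{AC}, two anticomplete sets of size $s$ satisfy $ds^2/t\leq\lambda s$. Since $\lambda t/d\geq1$, it follows that $b(H)\leq 2\lambda t/d$, so $L(H)\geq\frac\epsilon2\ln d$. Apply Theorem~\ref{Main} and \eqref{eq:RW}.
\end{proof}

For example, this applies to the non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS}. We know of no earlier lower bound on $f(H)/t$ that tends to infinity with $d$ and holds for such families of fixed degree.

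\subsection{Random Graphs are Not Extremal}

The \emph{blowup} $\Gamma[m]$ of a graph $\Gamma$ is obtained by replacing each vertex by an independent set of size $m$, called its \emph{class}, and each edge by a complete bipartite graph. Its average degree is $m$ times that of $\Gamma$. The lower bounds of order $t\sqrt{\ln d}$ cited above use blowups of a random graph $G(k,p)$ with $p$ fixed; in the dense case $m=1$. Minors in such blowups were also studied by Fox \cite{Fox}. One might therefore expect these graphs to determine $f(H)$ for every $H$, at least up to a constant factor. They do not.

Let $J$ denote an all-ones matrix and $\|\cdot\|$ the spectral norm. Say a $k$-vertex graph with adjacency matrix $A$ is \emph{$p$-pseudorandom} if $\|A-pJ\|\leq k^{2/3}$ and every degree is within $k^{2/3}$ of $pk$. For fixed $p$, the graph $G(k,p)$ is $p$-pseudorandom with probability tending to $1$; see \cite{FK}. Large Paley graphs are $\frac12$-pseudorandom.

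\begin{thm}\label{NotRandom}
For each $p\in(0,1)$ there exists $C$ such that for every sufficiently large integer $d$, there are infinitely many graphs $H$ with the following properties, where $t=|V(H)|$:
\begin{enumerate}
\item[\textup{(1)}] $H$ has maximum degree at most $d$, and $L(H)\geq\frac14\ln d$;
\item[\textup{(2)}] every blowup of a $p$-pseudorandom graph with average degree at least $Ct(\ln d)^{1/3}$ has an $H$-minor.
\end{enumerate}
\end{thm}

By Theorem~\ref{Main} and \eqref{eq:RW}, these graphs have $f(H)=t(\ln d)^{1/2+o(1)}$. So no choice of $k$ and $m$ brings a blowup of a pseudorandom graph of density $p$ within a factor $(\ln d)^{1/6-o(1)}$ of the truth. The exponent $\frac13$ in Theorem~\ref{NotRandom} is exact:

\begin{prop}\label{Third}
For each $p\in(0,1)$ there exists $c>0$ such that for every $t$-vertex graph $H$ with $L(H)$ sufficiently large, some blowup of a $p$-pseudorandom graph has average degree at least $c\,t\,L(H)^{1/3}$ and no $H$-minor.
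\end{prop}

These two results are proved in Section~\ref{sec:Random}.

\section{Minors in Blowups}

The next lemma passes from a minor of $\Gamma[m]$ to a family of small sets in $\Gamma$. Projecting branch sets in this way is the method of \cite{NRTW}.

\begin{lem}\label{Project}
Let $H$ be a $t$-vertex minor of $\Gamma[m]$, where $m|V(\Gamma)|\leq \ell t/2$. Then there is a set $U\subseteq V(H)$ with $|U|\geq t/2$, and there are sets $S_v\subseteq V(\Gamma)$ for $v\in U$, such that:
\begin{enumerate}
\item[\textup{(a)}] $1\leq|S_v|\leq\ell$ for each $v\in U$;
\item[\textup{(b)}] each vertex of $\Gamma$ lies in $S_v$ for at most $m$ vertices $v\in U$;
\item[\textup{(c)}] if $S_v$ and $S_w$ are anticomplete in $\Gamma$, then $vw\notin E(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
The branch sets are disjoint, so at most $t/2$ of them have more than $\ell$ vertices. Let $U$ index the others. Let $S_v$ be the set of vertices of $\Gamma$ whose class meets the branch set of $v$. All three properties follow from the definition of $\Gamma[m]$.
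\end{proof}

The next two lemmas find minors in $\Gamma[m]$ when $\Gamma$ is small and when $\Gamma$ is large.

\begin{lem}\label{Small}
There is an absolute constant $C_1$ such that if $\Gamma$ has $k\geq2$ vertices and $\Gamma[m]$ has average degree at least $C_1t\sqrt{\ln k}$, then $\Gamma[m]$ has a $K_t$-minor.
\end{lem}

\begin{proof}
Let $K_h$ be a largest complete minor of $\Gamma$, so $2\leq h\leq k$. By the theorem of Kostochka and Thomason, $\Gamma$ has average degree at most $C'h\sqrt{\ln k}$ for an absolute constant $C'$. Merge the branch sets in pairs to get $\floor{h/2}\geq h/3$ pairwise adjacent connected sets, each containing an edge. Take $m$ disjoint copies of each of these sets in $\Gamma[m]$. Any two of the copies are adjacent, including two copies of the same set, since that set contains an edge. Thus $\Gamma[m]$ has a complete minor of order at least $mh/3$, and $C_1:=3C'$ suffices.
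\end{proof}

A pair $(X,Y)$ of disjoint sets is \emph{$(\epsilon,\delta)$-super-regular} if two conditions hold. First, each vertex of either set is adjacent to more than a $\delta$-fraction of the other. Second, $e(X',Y')>\delta|X'||Y'|$ whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|>\epsilon|X|$ and $|Y'|>\epsilon|Y|$.

We use the following case of the Blow-up Lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}. For all $d$ and $\delta>0$ there exists $\epsilon>0$ such that if $V_0,\dots,V_d$ have equal size $s$ and are pairwise $(\epsilon,\delta)$-super-regular, then they contain every graph of maximum degree at most $d$ that has a proper $(d+1)$-colouring with colour classes of size at most $s$.

\begin{lem}\label{Large}
For all $p\in(0,1)$ and $d$ there exists $K$ such that the following holds. If $\Gamma$ is $p$-pseudorandom with $k\geq K$ vertices, then $\Gamma[m]$ contains every graph $H$ with maximum degree at most $d$ and at most $km/2$ vertices.
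\end{lem}

\begin{proof}
Let $n:=km$, and take $\epsilon$ from the Blow-up Lemma with $\delta=p/2$. The adjacency matrix $A$ of $\Gamma[m]$ satisfies $\|A-pJ\|\leq k^{-1/3}n$. Hence all disjoint sets $X,Y$ satisfy
$$e(X,Y)\geq p|X||Y|-k^{-1/3}n\sqrt{|X||Y|}.$$
Choose disjoint sets $V_0,\dots,V_d$ of size $s:=\floor{n/(d+1)}$ at random. If $K$ is large, then every degree is at least $3pn/4$, and by Hoeffding's inequality \cite{Hoe} some choice gives each vertex more than $ps/2$ neighbours in each $V_i$. With the displayed inequality, this shows that the sets are pairwise $(\epsilon,p/2)$-super-regular for large $K$.

By the Hajnal--Szemer\'edi Theorem \cite{HS}, $H$ has a proper $(d+1)$-colouring with colour classes of size at most $\ceil{n/(2d+2)}\leq s$. The Blow-up Lemma now applies.
\end{proof}

\section{Pseudorandom Hosts}\label{sec:Random}

We start with the lower bound, which also shows what has to be improved in Section~\ref{sec:General}.

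\begin{proof}[Proof of Proposition~\ref{Third}]
Let $q:=1-p$ and $L:=L(H)$. For an integer $\ell\geq1$, put $k:=\ceil{q^{-3\ell^2}}$. There exists $C_2=C_2(p)$ such that $4(k+1)^\ell\leq\exp(C_2\ell^3)$ for all $\ell$. Choose $\ell:=\floor{(L/C_2)^{1/3}}$, which is large. Then
$$1\leq b(H)\leq\frac{t}{4(k+1)^\ell}.$$

Let $h:=\ceil{\sqrt k}$, and consider $h$ disjoint non-empty sets of size at most $\ell$ in $G(k,p)$. Each pair of them is anticomplete with probability at least $q^{\ell^2}\geq k^{-1/3}$, independently. So the probability that no pair is anticomplete is at most $\exp(-k^{2/3}/3)$. There are at most $(k+1)^{\ell h}=\exp(k^{1/2+o(1)})$ such families. Thus there is a $p$-pseudorandom $k$-vertex graph $\Gamma$ in which each such family includes an anticomplete pair.

Let $m:=\floor{\ell t/(2k)}$. Since $t\geq k$, we have $m\geq\ell t/(4k)$, so $\Gamma[m]$ has average degree at least $p\ell t/8$. Suppose that $H$ is a minor of $\Gamma[m]$, and apply Lemma~\ref{Project}. Call a set \emph{popular} if it equals $S_v$ for at least $t/(4(k+1)^\ell)$ vertices $v\in U$. At least $t/4$ vertices $v$ have $S_v$ popular. A popular set meets $S_v$ for at most $\ell m\leq\ell^2t/(2k)$ vertices $v$. So there are at least $k/(2\ell^2)\geq h$ pairwise disjoint popular sets, and two of them are anticomplete. By Lemma~\ref{Project}(c), $H$ has two anticomplete sets of size at least $b(H)$, a contradiction.
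\end{proof}

For the upper bound, we first show that the $\ell$-tuples of a pseudorandom graph carry a very strong expander.

\begin{lem}\label{Kernel}
Fix $p\in(0,1)$ and an integer $j$ with $(1-p)^j\leq\frac12$. Let $\Gamma$ be a $p$-pseudorandom graph with $k$ vertices, where $k$ is sufficiently large in terms of $p$ and $j$. Let $s\geq1$ and $\ell:=js$. Then there is a symmetric stochastic matrix $P$ indexed by $V(\Gamma)^\ell$ such that:
\begin{enumerate}
\item[\textup{(a)}] $P$ has norm at most $3k^{-s/4}$ on the vectors with sum zero;
\item[\textup{(b)}] if $P(x,y)>0$, then $x=y$ or $x_iy_i\in E(\Gamma)$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q:=1-p$ and $N:=J-A$, where $A$ is the adjacency matrix of $\Gamma$. Define a matrix indexed by $V(\Gamma)^j$ by
$$B:=\frac{N^{\otimes j}-q^jJ}{1-q^j}.$$
Its entries lie in $[-1,1]$, and $B(x,y)=1$ if $x_iy_i\notin E(\Gamma)$ for every $i$. We have $\|N-qJ\|\leq k^{2/3}$, and both $N$ and $qJ$ have norm at most $k$. Replacing one tensor factor at a time gives $\|B\|\leq2jk^{j-1/3}\leq k^{j-1/4}$. The degree condition gives the same bound for the absolute value of each row sum of $B$.

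Let $W:=J-B^{\otimes s}$, and put $n:=k^\ell$ and $\theta:=k^{-s/4}$. Then $W$ is symmetric and non-negative, and $W(x,y)=0$ unless $x_iy_i\in E(\Gamma)$ for some $i$. Also $\|W-J\|\leq\theta n$, and each row sum of $W$ is within $\theta n$ of $n$. Add a diagonal matrix with entries in $[0,2\theta n]$ to make every row sum equal to $(1+\theta)n$. Dividing by $(1+\theta)n$ gives $P$.
\end{proof}

The graph $H$ in Theorem~\ref{NotRandom} is a sparse random sample from the product of these matrices, taken over all hosts of intermediate size. Sampling from a product is familiar from the theory of sparse graphs with prescribed homomorphisms \cite{NZ}.

\begin{proof}[Proof of Theorem~\ref{NotRandom}]
Fix $j$ with $(1-p)^j\leq\frac12$, and let $C:=\max\{C_1,160j/p\}$. Let $d$ be large. Put $s:=\ceil{4(\ln d)^{1/3}}$ and $\ell:=js$, so that $2\leq\ell\leq5j(\ln d)^{1/3}$. Take $K$ from Lemma~\ref{Large}. Let $\mathcal F$ be the finite set of $p$-pseudorandom graphs with vertex set $\{1,\dots,k\}$, where $\exp((\ln d)^{2/3})<k<K$.

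For $\Gamma\in\mathcal F$, let $P_\Gamma$ be given by Lemma~\ref{Kernel}, and note that $k^{-s/4}\leq1/d$. Let
$$Y:=\prod_{\Gamma\in\mathcal F}V(\Gamma)^\ell\qquad\text{and}\qquad P:=\bigotimes_{\Gamma\in\mathcal F}P_\Gamma.$$
Then $P$ is symmetric and stochastic. Its eigenvalues are products of eigenvalues of the factors, so it has norm at most $3/d$ on the vectors with sum zero.

Let $z$ be any sufficiently large integer. Take the vertex set $Y\times\{1,\dots,z\}$, of size $t:=z|Y|$. Join distinct vertices $(y,i)$ and $(y',i')$ with probability $dP(y,y')/(4z)$, independently. Let $\eta:=d^{-1/3}$. The expected number of edges between two disjoint sets of size $a:=\ceil{\eta t}$ is at least
$$\frac d4\Big(\frac{a^2}{t}-\frac{3a}{d}\Big)\geq\frac{da^2}{8t}\geq\frac{d^{1/3}t}{8}.$$
So the probability that two such sets are anticomplete, for some choice of the sets, is at most $4^t\exp(-d^{1/3}t/8)<\frac14$.

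Each vertex has expected degree at most $d/4$, so its degree exceeds $d$ with probability at most $e^{d/4}2^{-d}\leq e^{-d/4}$. By Markov's inequality, with probability at least $\frac12$ there are at most $\eta t/2$ such vertices. Fix an outcome with at most $\eta t/2$ such vertices and no two anticomplete sets of size $a$. Delete all edges incident with these vertices to obtain $H$. Then $H$ has maximum degree at most $d$, and $b(H)\leq\ceil{2\eta t}\leq d^{-1/4}t$. This proves (1).

For (2), let $\Gamma$ be $p$-pseudorandom with $k$ vertices, and suppose that $\Gamma[m]$ has average degree at least $Ct(\ln d)^{1/3}$. In particular, $km\geq32\ell t/p$. If $k\leq\exp((\ln d)^{2/3})$ then Lemma~\ref{Small} applies. If $k\geq K$ then Lemma~\ref{Large} applies. So assume that $\Gamma\in\mathcal F$. Since $z$ is large, $m\geq4$.

For $v\in V(H)$, let $x(v)\in V(\Gamma)^\ell$ be the $\Gamma$-coordinate of $v$. Every $\ell$-tuple occurs equally often. So each vertex of $\Gamma$ occurs exactly $\ell t/k\leq m/2$ times as an entry of these tuples.

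For each $v$ and each $i<\ell$ in turn, we join $x(v)_i$ to $x(v)_{i+1}$ by a walk of length $3$. Call a vertex \emph{full} if it has already been an inner vertex of at least $m/4$ of these walks. There are at most $8\ell t/m\leq pk/4$ full vertices. So the sets $X$ and $X'$ of non-full neighbours of $x(v)_i$ and of $x(v)_{i+1}$ each have size at least $pk/2$. Since $p|X||X'|>k^{2/3}\sqrt{|X||X'|}$, some edge has one end in $X$ and the other in $X'$. Use this edge as the middle of the walk. At the end, each vertex has been an inner vertex at most $m/4+1\leq m/2$ times.

Each $v$ now has a walk through $x(v)_1,\dots,x(v)_\ell$, and these walks visit each vertex of $\Gamma$ at most $m$ times in total. Assign to each visit its own vertex in the corresponding class. This gives disjoint connected sets $X_v$ in $\Gamma[m]$.

Let $vw\in E(H)$. Then $P_\Gamma(x(v),x(w))>0$. By Lemma~\ref{Kernel}(b), either $x(v)_i$ is adjacent to $x(w)_i$ for some $i$, or $x(v)=x(w)$. In the latter case, the second vertex of the walk of $v$ is adjacent to $x(w)_1$. In both cases an edge joins $X_v$ and $X_w$. Hence $H$ is a minor of $\Gamma[m]$.
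\end{proof}

\section{General Result}\label{sec:General}

We need one fact from linear algebra. Let $\langle\cdot,\cdot\rangle$ be the standard bilinear form on $\FF^D$, where $\FF$ is a finite field.

\begin{lem}\label{Couple}
If $a+b\leq D$, then there is a joint distribution of $\mathbf u\in(\FF^D)^a$ and $\mathbf w\in(\FF^D)^b$ such that $\mathbf u$ is uniform, $\mathbf w$ is uniform, and every vector in $\mathbf u$ is orthogonal to every vector in $\mathbf w$.
\end{lem}

\begin{proof}
Choose $\mathbf u_0$ and $\mathbf w_0$ uniformly. The vectors orthogonal to all of $\mathbf u_0$ form a subspace of dimension at least $D-a\geq b$. Choose an invertible matrix $g=g(\mathbf u_0,\mathbf w_0)$ that maps all of $\mathbf w_0$ into this subspace. Let $h$ be an independent uniformly random invertible matrix, and put $\mathbf u:=(h^{-1})^{\mathsf T}\mathbf u_0$ and $\mathbf w:=hg\,\mathbf w_0$.

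The required orthogonality holds. The tuple $\mathbf u$ is uniform, since $h$ is independent of $\mathbf u_0$. Given $\mathbf u_0$ and $\mathbf w_0$, the matrix $hg$ is uniform. So $hg$ is independent of $\mathbf w_0$, and $\mathbf w$ is uniform too.
\end{proof}

Theorem~\ref{Main} will follow quickly from the next lemma.

\begin{lem}\label{Heart}
Let $\ell$ be a sufficiently large integer. Let $I:=\ceil{\log_2(2\ell)}$, let $Q$ be a prime with $4I\leq Q\leq8I$, and let $M:=Q^{4\ell^2}$. For every integer $t\geq M^4$ there is a graph $G$ with average degree at least $\ell t/16$, such that every $t$-vertex minor of $G$ has two anticomplete sets of size at least $t/M^3$.
\end{lem}

Here is the idea. In the proof of Proposition~\ref{Third} we sorted the branch sets by their entire projections. A projection has $\ell$ vertices, each described by about $\ell^2$ bits, and this is the source of the exponent $\frac13$. We would rather record only a few bits for each of the $\ell^2$ pairs of vertices in two projections.

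To make this possible, each vertex of $\Gamma$ gets a short \emph{key} and a table of random vectors with one row for each key. Two vertices decide whether they are adjacent by each looking up the other's key. Once the keys of two small sets are known, a short \emph{signature} can certify that the sets are anticomplete. Each set computes its signature from its own tables and the other set's keys, and equal signatures give the certificate.

The branch sets are chosen with full knowledge of the tables. However, there are so many keys that a large family of sets takes most of the possible signatures against most choices of keys. Two such families must then share a signature. This step is similar in spirit to the probabilistic construction of non-malleable extractors \cite{DW}, although no result about extractors is used.

Several vertices of a set may have the same key. For this reason the tables contain vectors of about $\log_2\ell$ different lengths. The field must then have order about $\log\ell$ to keep $\Gamma$ dense, which accounts for the factor $\ln\ln L$.

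\begin{proof}[Proof of Lemma~\ref{Heart}]
Define
$$R:=\ell^4,\qquad r:=8\ell^6,\qquad N:=32M,\qquad n:=rM^3.$$
Since $\ell$ is large,
\begin{equation}\label{eq:sizes}
(r+1)^\ell\leq M,\qquad n+1\leq M^4,\qquad 512\ln Q\leq\ell.
\end{equation}

\emph{The graph.} Let $V$ be a set of $n$ vertices. Give each $x\in V$ a \emph{key} $\kappa(x)\in\{1,\dots,r\}$, using each key $n/r$ times. Let $\FF$ be the field of order $Q$. For each $x\in V$, each key $j$ and each $i\in\{1,\dots,I\}$, choose a vector $u_i(x,j)\in\FF^{2^i}$ uniformly and independently. Let $\Gamma$ be the graph on $V$ in which $x$ and $y$ are adjacent if $\kappa(x)\neq\kappa(y)$ and
$$\big\langle u_i(x,\kappa(y)),\,u_i(y,\kappa(x))\big\rangle\neq0\qquad\text{for every }i\in\{1,\dots,I\}.$$

\emph{Types.} Call $S\subseteq V$ \emph{small} if $1\leq|S|\leq\ell$. The \emph{type} of $S$ is the multiset $\sigma$ of the keys of its vertices, and $\sigma(j)$ denotes the multiplicity of $j$. There are at most $(r+1)^\ell\leq M$ types. Two types are \emph{disjoint} if they have no key in common.

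Let $\sigma$ and $\tau$ be disjoint types. Consider a key $j$ of $\sigma$ and a key $j'$ of $\tau$, and put $a:=\sigma(j)$ and $b:=\tau(j')$. The \emph{scale} of the pair $\{j,j'\}$ is the least $i$ with $2^i\geq a+b$. Thus $1\leq i\leq I$ and $2^i\leq4\max\{a,b\}$. The \emph{leader} of the pair is the key with the smaller multiplicity, or the smaller key if $a=b$.

A \emph{signature} for $\{\sigma,\tau\}$ assigns to each such pair $\{j,j'\}$ a list of $\min\{a,b\}$ vectors in $\FF^{2^i}$, where $i$ is its scale. Let $\ZZ(\sigma,\tau)=\ZZ(\tau,\sigma)$ be the set of signatures. There are at most $Q^{4ab}$ lists for each pair, and the products $ab$ sum to at most $\ell^2$. Hence
\begin{equation}\label{eq:Z}
|\ZZ(\sigma,\tau)|\leq M.
\end{equation}

\emph{The signature of a set.} For each small set $S$, of type $\sigma$ say, and each type $\tau$ disjoint from $\sigma$, we define $Z(S,\tau)\in\ZZ(\sigma,\tau)$. Take $j,j',a,b,i$ as above. Let $\mathbf u$ list the $a$ vectors $u_i(x,j')$ with $x\in S$ and $\kappa(x)=j$, following a fixed ordering of $V$.
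\begin{itemize}
\item If $j$ is the leader, then $Z(S,\tau)$ assigns $\mathbf u$ to $\{j,j'\}$.
\item If $j'$ is the leader, then $Z(S,\tau)$ assigns to $\{j,j'\}$ a list $\mathbf w$ of $b$ vectors, drawn from the conditional distribution given $\mathbf u$ in Lemma~\ref{Couple} with $D=2^i$. Each such draw uses its own independent randomness.
\end{itemize}

\begin{claim}\label{c:anti}
Let $S$ and $T$ be small sets with disjoint types $\sigma$ and $\tau$. If $Z(S,\tau)=Z(T,\sigma)$, then $S$ and $T$ are anticomplete in $\Gamma$.
\end{claim}

\begin{claim}\label{c:random}
With positive probability, both of the following hold.
\begin{enumerate}
\item[\textup{(P1)}] $\Gamma$ has average degree at least $n/4$.
\item[\textup{(P2)}] Let $\sigma,\tau_1,\dots,\tau_R$ be any pairwise disjoint types. For each $h$, let $B_h$ be any set containing at least half of $\ZZ(\sigma,\tau_h)$. Let $S_1,\dots,S_N$ be any pairwise disjoint sets of type $\sigma$. Then $Z(S_g,\tau_h)\in B_h$ for more than $NR/4$ pairs $(g,h)$.
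\end{enumerate}
\end{claim}

We deduce the lemma from these claims, and prove them afterwards. Fix an outcome satisfying (P1) and (P2). Let $m:=\floor{\ell t/(2n)}$ and $G:=\Gamma[m]$. Since $t\geq M^4>n$, we have $m\geq\ell t/(4n)$. So $G$ has average degree at least $nm/4\geq\ell t/16$.

Let $H$ be a $t$-vertex minor of $G$. Take $U$ and the sets $S_v$ from Lemma~\ref{Project}. The \emph{type} of $v\in U$ is the type of $S_v$. Let $U_\sigma$ be the set of vertices in $U$ of type $\sigma$. Say $\sigma$ is \emph{popular} if $|U_\sigma|\geq t/(4M)$. There are at most $M$ types, so the set $U'$ of vertices of popular type has size at least $t/4$.

Let $\sigma$ be popular, and let $\tau$ be disjoint from $\sigma$. A signature $\zeta\in\ZZ(\sigma,\tau)$ is \emph{frequent for $\sigma$} if $Z(S_v,\tau)=\zeta$ for at least $|U_\sigma|/(8M)$ vertices $v\in U_\sigma$. Say $\tau$ is \emph{good for $\sigma$} if more than half of $\ZZ(\sigma,\tau)$ is frequent for $\sigma$. Every other type, including each type that shares a key with $\sigma$, is \emph{bad for $\sigma$}.

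We show that few vertices have a type that is bad for $\sigma$. Suppose that $\sigma,\tau_1,\dots,\tau_R$ are pairwise disjoint, and each $\tau_h$ is bad for $\sigma$. Let $B_h$ be the set of signatures in $\ZZ(\sigma,\tau_h)$ that are not frequent for $\sigma$. Then $B_h$ contains at least half of $\ZZ(\sigma,\tau_h)$. By \eqref{eq:Z}, fewer than $|U_\sigma|/8$ vertices $v\in U_\sigma$ have $Z(S_v,\tau_h)\in B_h$. Summing over $h$, at least $|U_\sigma|/2\geq t/(8M)$ vertices $v\in U_\sigma$ have $Z(S_v,\tau_h)\in B_h$ for at most $R/4$ values of $h$.

By Lemma~\ref{Project}(b), each $S_v$ meets $S_w$ for at most $\ell m$ vertices $w$. So among these vertices we can greedily choose at least
$$\frac{t}{8M\ell m}\geq\frac{n}{4M\ell^2}\geq N$$
whose sets $S_v$ are pairwise disjoint. Any $N$ of these sets contradict (P2).

Hence a maximal family of pairwise disjoint bad types, all disjoint from $\sigma$, has at most $R-1$ members. These types and $\sigma$ use at most $\ell R$ keys in total, and every type that is bad for $\sigma$ contains one of these keys. Each key occurs in the type of at most $mn/r\leq\ell t/(2r)$ vertices of $U$, again by Lemma~\ref{Project}(b). So the number of vertices of $U$ whose type is bad for $\sigma$ is at most
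$$\ell R\cdot\frac{\ell t}{2r}=\frac t{16}<\frac{|U'|}{2}.$$

This holds for every popular $\sigma$. So for fewer than half of the ordered pairs $(v,w)\in U'\times U'$ is the type of $w$ bad for the type of $v$. The same is true with $v$ and $w$ exchanged. Thus there are popular types $\sigma$ and $\tau$, each good for the other. They are disjoint, and some $\zeta\in\ZZ(\sigma,\tau)$ is frequent for both. Let
$$X:=\{v\in U_\sigma:Z(S_v,\tau)=\zeta\}\qquad\text{and}\qquad X':=\{w\in U_\tau:Z(S_w,\sigma)=\zeta\}.$$
Both sets have size at least $t/(32M^2)\geq t/M^3$. By Claim~\ref{c:anti} and Lemma~\ref{Project}(c), they are anticomplete in $H$, as required.

\begin{proof}[Proof of Claim~\ref{c:anti}]
The sets are disjoint because their types are. Let $x\in S$ and $y\in T$ have keys $j$ and $j'$, and let $i$ be the scale of $\{j,j'\}$. By symmetry, assume that $j$ is the leader. The list that $Z(S,\tau)$ assigns to $\{j,j'\}$ includes $u_i(x,j')$. Every vector in the list that $Z(T,\sigma)$ assigns to $\{j,j'\}$ is orthogonal to $u_i(y,j)$. The two lists are equal, so $\langle u_i(x,j'),u_i(y,j)\rangle=0$. Hence $xy\notin E(\Gamma)$.
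\end{proof}

\begin{proof}[Proof of Claim~\ref{c:random}]
(P1): Two independent uniform vectors are orthogonal with probability at most $2/Q$. So two vertices with different keys are adjacent with probability at least $1-2I/Q\geq\frac12$. The expected number of edges is therefore at least $(1-\frac1r)n^2/4\geq n^2/5$. There are never more than $n^2/2$ edges. So with probability at least $2(\frac15-\frac18)>\frac1{10}$ there are at least $n^2/8$ edges, which gives (P1).

(P2): Fix $\sigma$, the types $\tau_h$, the sets $B_h$ and the sets $S_g$. Each list in $Z(S_g,\tau_h)$ is uniform, by Lemma~\ref{Couple}. Different lists depend on different table entries and different auxiliary draws. So $Z(S_g,\tau_h)$ is uniform on $\ZZ(\sigma,\tau_h)$.

Moreover, $Z(S_g,\tau_h)$ depends only on its own auxiliary draws and on the vectors $u_i(x,j')$ with $x\in S_g$ and $j'$ a key of $\tau_h$. The sets $S_g$ are pairwise disjoint, and so are the types $\tau_h$. Hence the $NR$ events $Z(S_g,\tau_h)\in B_h$ are mutually independent, and each has probability at least $\frac12$. By Hoeffding's inequality, the probability that at most $NR/4$ of them occur is at most
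$$\exp(-NR/8)=\exp(-4MR).$$

It remains to count the choices, using \eqref{eq:sizes} and \eqref{eq:Z}. There are at most $M^{R+1}\leq\exp(MR)$ choices for the types, and at most $2^{MR}\leq\exp(MR)$ choices for the sets $B_h$. The number of choices for the sets $S_g$ is at most
$$(n+1)^{\ell N}\leq M^{4\ell N}=\exp(512M\ell^3\ln Q)\leq\exp(MR).$$
So (P2) fails with probability at most $\exp(-MR)<\frac1{10}$.
\end{proof}

Both claims are now proved, and with them the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\ell:=\floor{\frac15\sqrt{L/\ln\ln L}}$, which is large if $L_0$ is. Define $I$, $Q$ and $M$ as in Lemma~\ref{Heart}; the prime $Q$ exists by Bertrand's postulate. Since $\ell\leq\sqrt L$ and $L$ is large, $Q\leq(\ln L)^{3/2}$. Thus
$$\ln(M^4)=16\ell^2\ln Q\leq\tfrac{16}{25}\cdot\tfrac32L\leq L.$$
Hence $1\leq b(H)\leq t/M^4$. In particular, $t\geq M^4$, and $H$ has no two anticomplete sets of size at least $t/M^3$. So the graph $G$ given by Lemma~\ref{Heart} has no $H$-minor, and
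$$f(H)\geq\frac{\ell t}{16}\geq\frac{t}{100}\sqrt{\frac{L}{\ln\ln L}}.\qedhere$$
\end{proof}

\section{Open Problems}

The results above leave several questions about sparse graphs $H$ unanswered.

\begin{itemize}
\item Is $f(H)=\Omega(t\sqrt{L(H)})$ for every $t$-vertex graph $H$ with $L(H)$ large? The loss in our proof comes from having to handle every possible multiplicity of a key. We do not know whether it is an artefact. If it is not, then some expanders are forced by a smaller order of average degree than random graphs of comparable degree.

\item Is $f(H)=(\alpha+o_d(1))t\sqrt{\ln d}$ for the $d$-regular graphs of Lubotzky, Phillips and Sarnak?

\item How far can blowups of pseudorandom graphs be from extremal? For maximum degree $d$, Theorem~\ref{NotRandom} exhibits a factor $(\ln d)^{1/6-o(1)}$, and \eqref{eq:RW} limits the factor to $O(\sqrt{\ln d})$.

\item Can $f(H)$ be approximated within a factor $(\ln d)^{o(1)}$ in polynomial time for all graphs $H$ of average degree $d$? Corollary~\ref{Spectral} does this for spectral expanders, but Theorem~\ref{Main} gives no information once $H$ has two large anticomplete sets.
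\end{itemize}

\end{document}
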